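# Nodal counts for the Robin problem with singular parameter: the optimal range

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study nodal domains of the Robin Laplacian on bounded Lipschitz domains in $\mathbb R^n$, $n\ge2$, with an unbounded parameter $h$. For $1\le p\le\infty$, we show that Pleijel's theorem, in its improved form, holds for parameters in $L^p(\partial\Omega)$ if and only if $p\ge n-1$. For $n\ge3$ we construct a parameter in weak $L^{n-1}$ with infinitely many Courant-sharp eigenvalues. We also prove that the index of a Courant-sharp eigenvalue is $O(1+H^{n-1})$ when $h\ge-H$, and that this exponent is optimal.

## 1. Introduction

Throughout, $\Omega\subset\mathbb R^n$, $n\ge2$, is a bounded, connected Lipschitz domain and $h:\partial\Omega\to(-\infty,+\infty]$ is measurable. Functions are real, $\|\cdot\|$ is the norm of $L^2(\Omega)$, and $\Delta=-\operatorname{div}\nabla$. The Robin problem
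$$\Delta u=\mu u\ \text{ in }\Omega,\qquad \partial_\nu u+hu=0\ \text{ on }\partial\Omega$$
is understood through the form
$$q_h[v]=\int_\Omega|\nabla v|^2+\int_{\partial\Omega}hv^2,\qquad v\in V_h:=\Big\{v\in H^1(\Omega):\int_{\partial\Omega}|h|v^2<\infty\Big\}.$$
We call $h$ *admissible* if $q_h$ is bounded below and closable, and the associated operator has discrete spectrum $\mu_1(h)\le\mu_2(h)\le\cdots$. The closure is again written $q_h$, and its domain is $\mathcal D_h$.

The nodal domains of an eigenfunction $u$ are the components of $\{x\in\Omega:u(x)\ne0\}$. Let $\mathcal N_\Omega^h(k)$ be their largest number among the eigenfunctions for $\mu_k(h)$. Courant's theorem gives $\mathcal N^h_\Omega(k)\le k$, and $\mu_k(h)$ is *Courant-sharp* if equality holds. For the Dirichlet problem, Pleijel [Pl] and Bérard and Meyer [BM] proved that
$$\limsup_{k\to\infty}\frac{\mathcal N_\Omega^h(k)}k\le\gamma(n):=\frac{(2\pi)^n}{\omega_n^2\,j_{n/2-1}^n}<1.\tag{1.1}$$
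Here $\omega_n$ is the volume of the unit ball and $j_{n/2-1}$ is the first positive zero of $J_{n/2-1}$. Bourgain [B], Steinerberger [S] and Donnelly [D] lowered the constant. In the plane, the honeycomb theorem in Zhang's preprint [Z] lowers it to about $0.676$.

For the Neumann problem, (1.1) was proved by Polterovich [Po], Léna [L], and De Ponti, Farinelli and Violo [DFV], under successively weaker assumptions on the boundary. Bounded Robin parameters on $C^{1,1}$ domains were treated in [L, HS]. The closest work to ours is that of Gittins, Hassannezhad, Léna and Sher [GHLS, Theorems 3.1 and 3.3]. They prove (1.1) with the constant $\gamma(n)-\varepsilon(n)$ for Lipschitz domains and $h\in L^\infty(\partial\Omega)$.

Since $h$ does not appear in the constant, one might expect the theorem to hold for every admissible parameter. We show that this is false and find the exact range.

> Let $1\le p\le\infty$. If $p\ge n-1$, the improved Pleijel theorem holds for every Lipschitz domain and every admissible $h\in L^p(\partial\Omega)$. If $p<n-1$, there can be infinitely many Courant-sharp eigenvalues.

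The positive part is Theorem 3.1. For $n\ge3$ it needs only $h_-:=\max\{-h,0\}\in L^{n-1}$, with no condition on the positive part of $h$. The negative part is Theorem 5.1. Its parameter lies in weak $L^{n-1}$ and exists on every Lipschitz domain whose boundary contains a flat piece, such as a cube or a suitable smooth convex body. Liu, Tian and Yang [LTY] found the same critical exponent for a different quantity, the measure of the nodal set.

We also determine how large the index of a Courant-sharp eigenvalue can be in terms of $H=\|h_-\|_\infty$. For convex $C^2$ domains, the proof of [GHLS, Theorem 4.7], which extends [GL], bounds this index by
$$C(n)\big(|\Omega|^2t_+^{-2n}+\rho^{2n}+|\Omega|^2H^{2n}\big),\tag{1.2}$$
where $t_+$ is the least radius of curvature and $\rho$ is the isoperimetric ratio. Theorem 4.1 gives a bound of order $H^{n-1}$ on every Lipschitz domain. Theorem 4.2 shows that this order is attained.

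We make no claim that the constant in Theorem 3.1 is optimal. We also leave open whether a non-integrable parameter in the plane can have infinitely many Courant-sharp eigenvalues.

### Plan of the paper

Section 2 shows that eigenfunctions can be restricted to nodal domains for every admissible $h$. Section 3 proves Pleijel's theorem, and Section 4 gives its quantitative form. The counterexample is built in Section 5. It uses bounded parameters with arbitrarily large Courant-sharp eigenvalues, which are constructed in the Appendix.

## 2. Restrictions of Robin eigenfunctions to nodal domains

Eigenfunctions are real-analytic in $\Omega$, but we do not know a priori that they belong to $H^1(\Omega)$. We write $u_D=u1_D$.

**Proposition 2.1.** *Let $h$ be admissible and let $(\mu,u)$ be an eigenpair. For all nodal domains $D,D'$ of $u$, we have $u_D\in\mathcal D_h$ and $q_h(u_D,u_{D'})=\mu\langle u_D,u_{D'}\rangle$.*

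*Proof.* Choose $b\ge0$ such that $a:=q_h+b\|\cdot\|^2\ge\|\cdot\|^2$, and let
$$Z=\{z\in V_h:|z|\le C|u|\text{ for some }C\}.$$
For $z\in Z$, the function $z1_D=(-C|u_D|)\vee(z\wedge C|u_D|)$ lies in $H^1_{\rm loc}$, because $u_D$ is locally Lipschitz. Its gradient is $1_D\nabla z$, so $z1_D\in Z$. If two $H^1$ functions have product zero, so do their traces. Hence multiplication by $1_D$ is an $a$-orthogonal projection of $Z$, and therefore of its closure $\overline Z$ in $\mathcal D_h$.

We show that $u\in\overline Z$. Take $v_j\in V_h$ converging to $u$ in $\mathcal D_h$, and put $z_{ij}=(-|v_j|)\vee(v_i\wedge|v_j|)$. The identity $a[f\vee g]+a[f\wedge g]=a[f]+a[g]$ gives
$$a[z_{ij}]\le a[v_i]+2a[v_j]\le C.$$
For fixed $j$ we have $|z_{ij}|\le|v_j|$, so $(z_{ij})_i$ is bounded in $H^1$. Its limit $z_j=(-|v_j|)\vee(u\wedge|v_j|)$ thus belongs to $Z$, and $a[z_j]\le C$. Since $z_j\to u$ in $L^2$, it converges weakly in $\mathcal D_h$, and $u\in\overline Z$.

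Finally, $a(u_D,u_{D'})=a(u,1_Du_{D'})=(\mu+b)\langle u_D,u_{D'}\rangle$. ∎

With Proposition 2.1, the usual proof of Courant's theorem applies: an eigenfunction with eigenvalue $\mu$ has at most $1+\#\{j:\mu_j(h)<\mu\}$ nodal domains.

We recall three standard tools. First, if finitely many Lipschitz functions satisfy $\sum\chi_i^2=1$, the IMS formula
$$\sum_iq_h[\chi_iv]=q_h[v]+\int_\Omega v^2\sum_i|\nabla\chi_i|^2\tag{2.1}$$
holds on $V_h$. By semiboundedness it extends to $\mathcal D_h$.

Second, if $u\in V_h$ is an eigenfunction with eigenvalue $\mu$ and $f$ is Lipschitz, testing the equation with $uf^2$ gives
$$q_h[uf]-\mu\|uf\|^2=\int_\Omega u^2|\nabla f|^2.\tag{2.2}$$

Third, let $h$ be bounded. Weak solutions of $(\Delta-\mu)v=f$, $\partial_\nu v+hv=g$ satisfy the De Giorgi estimate
$$\|v\|_{C^\alpha(\overline\Omega)}\le C\big(\|v\|+\|f\|_{L^\infty(\Omega)}+\|g\|_{L^n(\partial\Omega)}\big),\tag{2.3}$$
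as well as its local version; see [N]. The constants are uniform for bounded $|\mu|$ and $\|h\|_\infty$. In particular eigenfunctions are bounded, and (2.2) extends to $f\in H^1(\Omega)$. By compactness we obtain the following stability property.

**(S)** Suppose that $h_j\to h$ and $g_j\to g$ in measure, with uniform $L^\infty$ bounds. Then the resolvents converge in norm, and the normalised eigenfunctions of simple eigenvalues converge uniformly, up to sign. If $\mu$ is not an eigenvalue for $h$, the solutions of $\Delta v=\mu v$, $\partial_\nu v+h_jv=g_j$ converge uniformly.

## 3. Pleijel's theorem for singular Robin parameters

Put $w_n=\omega_n/(2\pi)^n$. Let $\mathfrak p(\lambda)$ be the largest number of disjoint open subsets of the unit cube with first Dirichlet eigenvalue at most $\lambda$. The constant
$$\gamma_*(n)=w_n^{-1}\sup_{\lambda>0}\mathfrak p(\lambda)\lambda^{-n/2}$$
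is the one that spectral partitions give for the Dirichlet problem; see [BH]. By [Z, Theorem 1], $\gamma_*(2)=4\pi/\Gamma\approx0.676$, where $\Gamma$ is the first Dirichlet eigenvalue of the regular hexagon of unit area. Our proofs do not use this value.

**Theorem 3.1.** *Let $h$ be admissible, and assume one of the following:*

*(a) $\mathcal D_h\subset H^1(\Omega)$;*

*(b) $n=2$ and $h\in L^1(\partial\Omega)$.*

*Then*
$$\limsup_{k\to\infty}\frac{\mathcal N_\Omega^h(k)}k\le\gamma_*(n)<\gamma(n).$$
*Admissibility and (a) hold automatically if $h_-\in L^p(\partial\Omega)$ with $p\ge n-1$ and $p>1$.*

As in [L] and [FH], we separate interior and boundary nodal domains with a partition of unity. Near the boundary, a Faber–Krahn inequality with any positive constant is enough.

**Lemma 3.2.** *Under (a) or (b), there are $b,c>0$ such that*
$$q_h[v]+b\|v\|^2\ge c\,|\{v\ne0\}|^{-2/n}\|v\|^2\qquad(0\ne v\in\mathcal D_h).$$

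*Proof.* Put $U=\{v\ne0\}$. The Sobolev and Hölder inequalities give
$$\|v\|^2\le C|U|^{2/n}\|v\|_{H^1}^2\qquad(v\in H^1(\Omega)).\tag{3.1}$$
In case (a), the inclusion $\mathcal D_h\subset H^1$ is continuous by the closed graph theorem, and the lemma follows.

In case (b) we use the classical logarithmic substitution. Let $\psi_j>0$ be the first eigenfunction for $h_j=\max\{h,-j\}$. Bounded functions are dense in $V_{h_j}$ and belong to $V_h$, so $\mu_1(h_j)\ge\mu_1(h)$. For $v\in H^1\cap L^\infty$, testing with $v^2/(\psi_j+\epsilon)$ gives
$$\|\nabla v-v\nabla\log(\psi_j+\epsilon)\|^2=\|\nabla v\|^2+\int_{\partial\Omega}\frac{h_j\psi_jv^2}{\psi_j+\epsilon}-\mu_1(h_j)\int_\Omega\frac{\psi_jv^2}{\psi_j+\epsilon}.$$
Taking $v=1$, we find
$$\|\nabla\log(\psi_j+\epsilon)\|^2\le\|h\|_{L^1}+|\mu_1(h)|\,|\Omega|.$$
Thus $\log\psi_j\in H^1$, and $\psi_j>0$ almost everywhere on $\partial\Omega$. Let $\epsilon\to0$, and then let $j\to\infty$ along a subsequence for which $\nabla\log\psi_j\rightharpoonup X$ in $L^2$. We obtain
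$$\|\nabla v-vX\|^2\le q_h[v]-\mu_1(h)\|v\|^2.$$
By density, $\mathcal D_h\subset W^{1,1}(\Omega)$ and this inequality holds on $\mathcal D_h$. The planar embedding $W^{1,1}\subset L^2$ now yields
$$\|v\|\le C|U|^{1/2}\big(\|\nabla v-vX\|+\|v\|\big)+C\|X\|_{L^2(U)}\|v\|.$$
If $|U|$ is small, the last term can be absorbed. Otherwise the lemma follows from semiboundedness. ∎

Write $\Omega_t=\{x\in\Omega:d(x,\partial\Omega)<t\}$.

**Lemma 3.3.** *For $\eta\in(0,1)$ there is $R=R(n,\eta)$ with the following properties. Let $h$ be admissible, let $u$ be an eigenfunction for $\mu_k(h)\le\lambda$, where $\lambda>0$, and put $t=R/\sqrt\lambda$.*

*(i) For all but at most $(1+\eta)^{3n/2}\gamma_*(n)w_n|\Omega|\lambda^{n/2}$ nodal domains $D$, there is a nonzero $v_D\in\mathcal D_h$ which vanishes outside $D\cap\Omega_t$ and satisfies $q_h[v_D]\le2\lambda\|v_D\|^2$.*

*(ii) If $\lambda=\mu_k(h)$, then $k\ge(1-\eta)w_n(|\Omega|-|\Omega_t|)\lambda^{n/2}$.*

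*Proof.* Choose $\chi\in C_c^\infty((0,1+\eta)^n)$ with $\sum_{i\in\mathbb Z^n}\chi(\cdot-i)^2=1$. Put $\chi_i(x)=\chi(x/\ell-i)$, where $\ell=R/(2\sqrt{n\lambda})$. For large $R$ we have $\sum|\nabla\chi_i|^2\le\eta\lambda$, and a cube of side $\ell$ has at least $(1-\eta)w_n\ell^n\lambda^{n/2}$ Dirichlet eigenvalues below $\lambda$. Dirichlet bracketing gives (ii).

By Proposition 2.1 and (2.1), each $D$ has an index $i$ for which $v_D:=\chi_iu_D\ne0$ and $q_h[v_D]\le(1+\eta)\lambda\|v_D\|^2$. If the cube $\ell(i+(0,1+\eta)^n)$ is not contained in $\Omega$, then $v_D$ vanishes outside $\Omega_t$. At most $|\Omega|/\ell^n$ of these cubes are contained in $\Omega$. By the definition of $\gamma_*(n)$, applied to the disjoint open sets $\{v_D\ne0\}$, each of them is assigned to at most
$$\gamma_*(n)w_n\big((1+\eta)\ell\big)^n\big((1+\eta)\lambda\big)^{n/2}$$
nodal domains. ∎

*Proof of Theorem 3.1.* Apply Lemma 3.3 with $\lambda=\mu_k(h)\to\infty$. By Lemma 3.2, $|\{v_D\ne0\}|\ge c\lambda^{-n/2}$. These sets are disjoint subsets of $\Omega_t$, so their number is at most $C|\Omega_t|\lambda^{n/2}=o(\lambda^{n/2})$. The upper limit is therefore at most $(1+\eta)^{3n/2}(1-\eta)^{-1}\gamma_*(n)$, and we let $\eta\to0$.

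The Faber–Krahn inequality gives $\gamma_*(n)\le\gamma(n)$. Strictness follows from the argument of [B, S, D], which we recall. If equality held, there would be arbitrarily large cubes $Q$ containing $(1-o(1))|Q|/\omega_n$ disjoint open sets with first eigenvalue at most that of the unit ball. Each has volume at least $\omega_n$, so all but a fraction $o(1)$ have volume $\omega_n+o(1)$. By the stability of the Faber–Krahn inequality [FMP], these differ from unit balls by sets of measure $o(1)$. Shrinking the balls by a factor $1-o(1)$ gives sphere packings with density tending to one, which is impossible.

For the last assertion, the trace maps $H^1(\Omega)$ into $L^{2p'}(\partial\Omega)$, where $1/p+1/p'=1$. Splitting $h_-$ into a bounded function and one of small $L^p$ norm gives $\int h_-v^2\le\frac12\|\nabla v\|^2+C\|v\|^2$. Hence $q_h$ is closed on $V_h$, which embeds compactly in $L^2$. ∎

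## 4. Optimal bounds for the index of a Courant-sharp eigenvalue

### 4.1. An estimate which is uniform in the Robin parameter

We say that $\Omega$ has character $(r_0,\Lambda)$ if, in each ball of radius $r_0$ centred on $\partial\Omega$, it coincides after a rotation with the region above a $\Lambda$-Lipschitz graph. Set
$$I(h)=\int_{\partial\Omega}h_-^{n-1}\quad(n\ge3),\qquad I(h)=\Big(|\partial\Omega|\int_{\partial\Omega}h_-^2\Big)^{1/2}\quad(n=2).$$
In both cases $I(h)\le|\partial\Omega|H^{n-1}$.

**Theorem 4.1.** *Let $\Omega$ have character $(r_0,\Lambda)$ and let $I(h)<\infty$. For all $\epsilon>0$ and $k\ge1$,*
$$\mathcal N_\Omega^h(k)\le(\gamma_*(n)+\epsilon)k+C(n,\Lambda,\epsilon)\frac{|\Omega|}{r_0^n}+C(n,\Lambda)I(h).$$
*In particular, the index of every Courant-sharp eigenvalue, and hence the number of such eigenvalues, is at most $C(n,\Lambda)\big(|\Omega|r_0^{-n}+I(h)\big)$.*

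A convex $C^2$ domain has character $(ct_+,1)$ and satisfies $t_+|\partial\Omega|\le n|\Omega|$. Our bound is then at most $C(n)|\Omega|(t_+^{-n}+t_+^{-1}H^{n-1})$, which is bounded by a constant times the square root of (1.2).

*Proof.* By scaling, take $r_0=1$. The constants in (3.1), in the trace inequalities, and in the estimate $|\Omega_t|\le Ct|\Omega|$ then depend only on $n$ and $\Lambda$.

Apply Lemma 3.3 with $\lambda=\max\{\mu_k(h),1\}$. The sets $\Gamma_D\subset\partial\Omega$ on which the traces of the $v_D$ are nonzero are disjoint up to null sets. Define $I_D$ like $I(h)$, with $\Gamma_D$ in place of $\partial\Omega$. Then $\sum_DI_D\le I(h)$, and
$$\int_{\partial\Omega}h_-v_D^2\le CI_D^{1/(n-1)}\|v_D\|_{H^1}^2.\tag{4.1}$$
For $n\ge3$ this follows from Hölder's inequality and the trace embedding. For $n=2$, interpolation gives
$$\|v\|_{L^4(\partial\Omega)}^2\le C\|v\|_{L^2(\partial\Omega)}\|v\|_{H^1}.$$
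Hence $\|v_D\|_{L^4(\partial\Omega)}^2\le C|\Gamma_D|^{1/2}\|v_D\|^2_{H^1}$, and (4.1) follows by Cauchy–Schwarz.

For all but $CI(h)$ of these domains, the factor $CI_D^{1/(n-1)}$ is at most $\frac12$. Then $\|v_D\|_{H^1}^2\le6\lambda\|v_D\|^2$, and (3.1) gives $|\{v_D\ne0\}|\ge c\lambda^{-n/2}$. Consequently,
$$\mathcal N_\Omega^h(k)\le\Big((1+\eta)^{3n/2}\gamma_*(n)w_n+CR\lambda^{-1/2}\Big)|\Omega|\lambda^{n/2}+CI(h).$$
Choose $\eta$ small in terms of $\epsilon$. If $\lambda$ exceeds a large constant $\lambda_0(n,\Lambda,\epsilon)$, Lemma 3.3(ii) bounds the first term by $(\gamma_*(n)+\epsilon)k$. Otherwise that term is at most $C(n,\Lambda,\epsilon)|\Omega|$. ∎

### 4.2. Optimality of the exponent

We say that $\Omega$ *has a flat piece* if, in suitable coordinates, there is an open disc $F\subset\partial\Omega\cap\{x_n=0\}$ such that $\Omega$ coincides with $\{x_n>0\}$ near $\overline F$. For $y\in F$, we denote upper half-balls by $B^+(y,r)$.

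**Theorem 4.2.** *Let $\Omega$ be the unit disc, or let $n\ge3$ and let $\Omega$ have a flat piece. There is $c>0$ such that, for all large $H$, some $h$ with $|h|\le H$ has a Courant-sharp eigenvalue of index at least $cH^{n-1}$.*

For $n\ge3$ we use small nodal domains that each account for only one eigenvalue. Let $L\ge4$ and $\eta\in(0,\frac12)$ be fixed by Lemma 4.3 below, and put $A=\{z:1/L<|z|<L,\ z_n>0\}$. Let $h$ be bounded and let $(\mu,u)$ be an eigenpair. A half-ball $B^+(y,L\rho)\subset\Omega$ with base in $F$ is an *island* of $u$ if:

- $u$ has no zero in the closure of the core $B^+(y,\rho/L)$;
- $h=0$ on the flat part of the boundary of $y+\rho A$, and $|\mu|\rho^2\le\eta$;
- a constant multiple of $u(y+\rho z)$ is within $\eta$ of $1-|z|^{2-n}$ in $C^1(\overline A)$.

The signs of $u$ on the core and on the outer hemisphere are opposite, so every island contains a nodal domain.

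**Lemma 4.3.** *The constants $L$ and $\eta$ can be chosen, depending only on $n$, so that the following holds. Given $N$ islands with disjoint closures, let $W$ be the complement in $\Omega$ of these closures. There are $N$ linear functionals on $H^1(\Omega)$ such that*
$$q_h[v]-\mu\|v\|^2\ge\int_Wu^2|\nabla(v/u)|^2$$
*for every bounded $v$ in their common kernel for which $u\ne0$ on $\overline W\cap\operatorname{supp}v$.*

*Proof.* Cut $\Omega$ into $W$, the cores and the half-annuli. For each piece $U$, put
$$Q_U[v]=\int_U(|\nabla v|^2-\mu v^2)+\int_{\partial U\cap\partial\Omega}hv^2-\int_{\partial U\cap\Omega}\frac{\partial_\nu u}u\,v^2.$$
These forms add up to $q_h[v]-\mu\|v\|^2$. On $W$ and on the cores, Green's formula with the test function $v^2/u$ gives $Q_U[v]=\int_Uu^2|\nabla(v/u)|^2$. It remains to show that the form on each half-annulus has only one negative eigenvalue.

Consider first the model case $U=A$, $\mu=0$, $u=u_0(t)=1-t^{2-n}$, where $t=|z|$, and separate variables. Since $u_0$ has one zero, Sturm's theorem shows that $0$ is the second radial eigenvalue. For a nonconstant spherical harmonic with radial factor $g$, put $u_1=t+t^{1-n}$. Up to normalisation, the form is at least
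$$\int_{1/L}^Lu_1^2\big((g/u_1)'\big)^2t^{n-1}dt+\Big[t^{n-1}g^2\Big(\frac{u_1'}{u_1}-\frac{u_0'}{u_0}\Big)\Big]_{1/L}^L.$$
This is positive for large $L$, because $t(u_1'/u_1-u_0'/u_0)$ tends to $1$ at infinity and to $-1$ at zero.

The third eigenvalue of the model is therefore positive, and this persists for small $\eta$. Moreover, $u$ lies in the kernel of $Q_U$ and changes sign, so $0$ is not the first eigenvalue. Hence it is the second. ∎

*Proof of Theorem 4.2.* On the disc, take $h=-J$ with $J\in\mathbb N$. The number of negative eigenvalues is the number of Steklov eigenvalues below $J$, namely $2J-1$. The function $r^J\cos J\theta$ has eigenvalue $0$ and $2J$ nodal domains.

Let $n\ge3$. Take a smooth radial probability density $\beta$ on $\mathbb R^{n-1}\times\{0\}$, supported in $\{\frac14<|y|<\frac12\}$, and let $\beta_t=t^{1-n}\beta(\cdot/t)$. For a finite set $Y\subset\mathbb Z^{n-1}\times\{0\}$, put
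$$G=|\cdot|^{2-n}*(\beta_{\rho^2}-\beta),\qquad U=1-\rho^{n-2}\sum_{y\in Y}G(\cdot-y).$$
The mass and first moments of $\beta_{\rho^2}-\beta$ vanish, so $|G|+|\nabla G|\le C|x|^{-n}$ for $|x|\ge1$. We can therefore fix $\rho$ small, independently of $Y$, so that:

- $U\ge\frac12$ outside the balls $B(y,L\rho)$, and $U\le-\frac12$ in the balls $B(y,\rho/L)$;
- $U(y+\rho z)$ is within $\eta$ of $1-|z|^{2-n}$ in $C^1(\overline A)$, with zero normal derivative on the flat part.

The Lipschitz constant of $U$ is also bounded independently of $Y$.

Let $Y$ consist of the lattice points whose unit discs lie in $JF$, so that $\#Y\ge cJ^{n-1}$. The function $u(x)=U(Jx)$ is harmonic in $\Omega$. Put $h=-\partial_\nu u/u$ where $\partial_\nu u\ne0$, and $h=0$ elsewhere. Then $|h|\le CJ$. By Lemma 4.3 there are at most $\#Y$ negative eigenvalues, while $u$ has at least $\#Y+1$ nodal domains. By Courant's theorem, $0$ is Courant-sharp with index $\#Y+1$. ∎

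## 5. A Robin problem with infinitely many Courant-sharp eigenvalues

From now on, $n\ge3$ and $\Omega$ has a flat piece $F$.

**Theorem 5.1.** *There is an admissible parameter $h\in L^{n-1,\infty}(\partial\Omega)$ such that $\mathcal N_\Omega^h(k)=k$ for infinitely many $k$. In particular, $h\in L^p(\partial\Omega)$ for every $p<n-1$.*

This parameter is critical in a second sense. Since $q_{th}=(1-t)q_0+tq_h$, Theorem 3.1(a) applies to $th$ for every $0\le t<1$.

The proof has three stages. We first find bounded parameters with one large Courant-sharp eigenvalue. We then perturb a given parameter on tiny discs so that it imitates such a parameter at that eigenvalue, while the lower spectrum hardly changes. Finally, we iterate.

Let $\mathcal B$ be the set of bounded parameters with compact support in $F$.

**Definition 5.2.** A *sign pattern of order $k$* is a pair of disjoint compact sets $\Sigma^\pm\subset\Omega\cup F$, meeting $F$ in a null set, with the following property. Every continuous $v$ with $\pm v>0$ on $\Sigma^\pm\cap\Omega$ has at least $k$ nodal domains meeting $\Sigma^+\cup\Sigma^-$. For $h\in\mathcal B$, the eigenvalue $\mu_k(h)$ is *stably Courant-sharp* if it is simple and has an eigenfunction with $\pm u>0$ on the sets $\Sigma^\pm$ of such a pattern.

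**Proposition 5.3.** *The numbers that are stably Courant-sharp eigenvalues of some parameter in $\mathcal B$ are dense in $(0,\infty)$.*

The proof is given in the Appendix. When $\mu_1(h)>-1$, let $R_h$ denote the resolvent at $-2$.

**Proposition 5.4.** *Let $h_0\in\mathcal B$ satisfy $\mu_1(h_0)>-1$. Fix finitely many stably Courant-sharp eigenvalues of $h_0$, together with their patterns, and let $\epsilon>0$. There is $h\in\mathcal B$ with $\mu_1(h)>-1$ such that:*

*(i) $h$ has a stably Courant-sharp eigenvalue larger than $1/\epsilon$;*

*(ii) $\|h-h_0\|_{L^1}+\|R_h-R_{h_0}\|<\epsilon$;*

*(iii) the eigenvalues with the fixed indices remain simple, and their normalised eigenfunctions change by less than $\epsilon$ on the patterns;*

*(iv) for finitely many points $y_i\in F$ and radii with $\sigma_1<\epsilon$ and $2\sigma_{i+1}\le r_i\le\sigma_i$,*
$$|h(x)|\le|h_0(x)|+C(n)\sum_i\frac{1_{B(y_i,\sigma_i)}(x)}{|x-y_i|+r_i}.$$

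Step 2 below uses the familiar idea of simulating a potential by many small scatterers; compare [CM, FHT].

*Proof.* **Step 1: the model.** By Proposition 5.3, choose $\tilde h\in\mathcal B$ with a stably Courant-sharp eigenvalue $\mu=\mu_k(\tilde h)>2/\epsilon$ and eigenfunction $\tilde u$. We require that $\mu$ exceed $\mu_1(h_0)$ and the fixed eigenvalues by more than $2$, and that it be an eigenvalue neither for $h_0$ nor for the Neumann problem. Let $\Sigma$ be the union of its pattern and the fixed patterns. In this proof, a *solution* is a solution of $\Delta v=\mu v$.

By (S), we may take $\tilde h$ constant on the cubes of a grid. Then $\tilde u$ is analytic up to the interior of each cube. Its zero set in $F$ is null, since otherwise its Cauchy data would vanish on an open set. We have
$$\partial_\nu\tilde u+h_0\tilde u=m:=(h_0-\tilde h)\tilde u.$$

We may further assume that $m$ is supported in a compact set $T\subset F\setminus\Sigma$ on which $\tilde u\ne0$. To see this, choose compact sets $T_\delta\subset(F\cap\{|\tilde u|\ge\delta\})\setminus\Sigma$ such that $m_\delta=m1_{T_\delta}$ satisfies $\|m-m_\delta\|_{L^n}=o(\delta)$. By (2.3), the solution with $\partial_\nu\tilde u_\delta+h_0\tilde u_\delta=m_\delta$ is uniformly within $o(\delta)$ of $\tilde u$. It is an eigenfunction for the parameter $h_0-m_\delta/\tilde u_\delta$, which tends to $\tilde h$ boundedly in measure. By (S), this parameter can replace $\tilde h$.

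**Step 2: point sources.** Let $E$ be a real radial solution in $\mathbb R^n\setminus\{0\}$ with $E(x)=\kappa|x|^{2-n}(1+O(|x|))$. We choose $\kappa>0$ so that $\partial_\nu E=\delta_0$ on the boundary of the upper half-space. For $y\in F$ near $T$, the Neumann Green function $G(x,y)$ at energy $\mu$ is the sum of $E(x-y)$ and an $H^1$ solution. The latter is jointly continuous in $(x,y)$, by (2.3).

Cover $T$ by grid cubes $Q_i\subset F$ of small side $d$ and centres $y_i$. Put $c_i=\int_{Q_i}m$, discard the cubes with $c_i=0$, and define $\rho_i$ by
$$\kappa|c_i|\rho_i^{2-n}=|\tilde u(y_i)|.$$
Then $|c_i|\le Cd^{n-1}$, so $\max\rho_i=o(d)$. Set $U=\int G(\cdot,y)m(y)\,dy$ and $U_d=\sum c_iG(\cdot,y_i)$. If $y_i$ is the centre nearest to $x$, then
$$U_d(x)=U(x)+c_iE(x-y_i)+o(1)\qquad(d\to0),$$
uniformly in $x$. Indeed, the other centres within distance $\tau$ of $x$ contribute $O(\tau+d)$, as does the corresponding part of $U$, and $G$ is uniformly continuous away from the diagonal.

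Let $h_d$ equal $0$ on the balls $B(y_i,2L\rho_i)$ and $h_0$ elsewhere. Then $h_d\to h_0$ and $h_dU_d\to h_0U$ boundedly in measure. Let $z_d$ be the solution with $\partial_\nu z_d+h_dz_d=-h_dU_d$. By (S), $z_d\to\tilde u-U$ uniformly. Thus $u_d=U_d+z_d$ satisfies the Robin condition for $h_d$ away from the points $y_i$, and
$$u_d(x)=\tilde u(x)+c_iE(x-y_i)+o(1).\tag{5.1}$$
In particular,
$$u_d(y_i+\rho_iz)/\tilde u(y_i)=1\pm|z|^{2-n}+o(1)\quad\text{in }C^1(\overline A),\tag{5.2}$$
uniformly in $i$, where the sign is that of $c_i\tilde u(y_i)$. The convergence of derivatives follows by even reflection and interior estimates.

**Step 3: smoothing the sources.** Fix a small $d$, so that $\mu$ is not an eigenvalue for $h_d$. For small $\sigma_i$, put $s_i=\sigma_i^{2n}$, $r_i=s_i^4$, $X=x-y_i+r_ie_n$, and
$$\Psi_i(x)=E(X)+s_i^{3/4}\int_0^{s_i}\big(E(X)-E(X+te_n)\big)t^{-7/4}\,dt.$$
This is a solution, smooth on $\overline\Omega$. The integral term gives it a large $L^2$ mass near $y_i$, which is used in Step 5.

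For $x\in\overline\Omega$ near $y_i$ we have $|X+te_n|^2\ge|X|^2+t^2$. Hence the difference in the integrand is nonnegative, and it is at least $c|X|^{2-n}$ when $t\ge|X|/2$. Its gradient is at most $C|X|^{1-n}\min\{1,t/|X|\}$. Therefore, in a neighbourhood of $y_i$ independent of $\sigma_i$,
$$\Psi_i\ge c(n)|X|^{2-n}\big(1+(s_i/|X|)^{3/4}\big),\qquad|\nabla\Psi_i|\le C(n)\frac{\Psi_i}{|X|}.\tag{5.3}$$
For $|x-y_i|\ge\sigma_i$, the function $\Psi_i-E(\cdot-y_i)$ and its gradient are $O(s_i\sigma_i^{-n})=O(\sigma_i^n)$.

Let $\Gamma_i=F\cap B(y_i,\sigma_i)$. On $\Gamma_i\setminus\{y_i\}$ we have $h_d=0$ and $\partial_\nu E(\cdot-y_i)=0$. We can therefore add a uniformly small solution to $u_d+\sum c_i(\Psi_i-E(\cdot-y_i))$ and obtain a solution $u\in H^1\cap C(\overline\Omega)$ with
$$\partial_\nu u+h_du=\sum_ic_i1_{\Gamma_i}\partial_\nu\Psi_i.$$
As $\max\sigma_i\to0$, we have $u\to u_d$ uniformly away from the $y_i$, and in $C^1$ on the sets $y_i+\rho_i\overline A$. Near $y_i$ we have $u=c_i\Psi_i+O(1)$. So there is $\rho'>0$, independent of the small $\sigma_i$, such that $\frac12\le u/(c_i\Psi_i)\le2$ on $B^+(y_i,\rho')$. Define
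$$h=h_d-\sum_ic_i1_{\Gamma_i}\frac{\partial_\nu\Psi_i}{u}\in\mathcal B.$$
Then $(\mu,u)$ is an eigenpair for $h$. By (5.3), the inequality in (iv) holds and $\|h-h_d\|_{L^1}\to0$. None of our estimates restricts the relative sizes of the $\sigma_i$, so we may choose them as in (iv).

**Step 4: the index.** We let $d\to0$, with $\max\sigma_i$ below a sufficiently small threshold depending on $d$. Let $N$ be the number of minus signs in (5.2). The corresponding half-balls $B^+(y_i,L\rho_i)$ are islands, and $u$ has no zero in the closures of the others.

For small $d$, the function $u$ has the signs of $\tilde u$ on the pattern of $\tilde u$. Add to this pattern the outer hemisphere and one core point of each island. This gives a pattern of order $k+N$. By Courant's theorem, (i) follows once we show that $h$ has at most $k+N$ eigenvalues in $(-\infty,\mu]$.

Suppose that this fails along a sequence $d\to0$. Let $\Omega'$ be $\Omega$ with all the closed balls $\overline B(y_i,L\rho_i)$ removed. Fix smooth $\chi_0,\chi_1$ with $\chi_0^2+\chi_1^2=1$, such that $\chi_1=1$ near $T$ and $\tilde u\ne0$ on $\operatorname{supp}\chi_1$. By (5.1), $u1_{\Omega'}\to\tilde u$ boundedly in measure, and $|u|\ge c>0$ on $\Omega'\cap\operatorname{supp}\chi_1$.

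Choose a nonzero combination $v$ of eigenfunctions with eigenvalues at most $\mu$ such that:

- $\chi_1v$ is annihilated by the $N$ functionals of Lemma 4.3;
- $v1_{\Omega'}$ is orthogonal to the first $k$ eigenfunctions for $\tilde h$.

By analyticity we can normalise $\|v1_{\Omega'}\|=1$. Put $f=\chi_1v/u$ on $\Omega'$. Since $h=\tilde h$ on $\operatorname{supp}\chi_0$, formula (2.1) and Lemma 4.3 give
$$q_{\tilde h}[\chi_0v]-\mu\|\chi_0v\|^2+\int_{\Omega'}u^2|\nabla f|^2\le\int_{\Omega'}\big(|\nabla\chi_0|^2+|\nabla\chi_1|^2\big)v^2.\tag{5.4}$$
Thus $\chi_0v$ is bounded in $H^1(\Omega)$, and $f$ is bounded in $H^1(\Omega')$.

The doubled half-balls are disjoint, so $f$ extends to a bounded sequence in $H^1(\Omega)$. For this, on each surrounding half-annulus subtract the mean, apply a rescaled fixed extension operator, and restore the mean. Along a subsequence, $\chi_0v\to v_0$ and $f\to f_*$ weakly in $H^1$ and strongly in $L^2$. Then $v1_{\Omega'}$ converges in $L^2$ to a unit vector $v_*$, with $\chi_0v_*=v_0$ and $\chi_1v_*=\tilde uf_*$.

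Take the lower limit in (5.4), and use (2.1) and (2.2) for $\tilde h$. We get $q_{\tilde h}[v_*]\le\mu$. But $v_*$ is orthogonal to the first $k$ eigenfunctions, and $\mu_{k+1}(\tilde h)>\mu$. This contradiction proves (i).

**Step 5: the lower spectrum.** Fix $d$ so small that Step 4 applies and that, by (S), $h_d$ is as close to $h_0$ as we need in (ii) and (iii). Let $\max\sigma_i\to0$. We claim that normalised eigenpairs $(\lambda,v)$ for $h$ with $\lambda\le\mu-1$ have subsequences converging to eigenpairs for $h_d$. The convergence is in $L^2$ and is locally uniform on $\overline\Omega\setminus\{y_i\}$.

For $\chi$ supported in $B(y_i,\rho')$, apply (2.2) to both $u$ and $v$. This gives
$$\int u^2|\nabla(\chi v/u)|^2+(\mu-\lambda)\|\chi v\|^2=\int v^2|\nabla\chi|^2.\tag{5.5}$$
On functions supported in these balls we have $q_h\ge\mu$, and away from the $y_i$ we have $h=h_d$. By (2.1), $\lambda$ is bounded below. Local estimates then give a subsequence converging away from the $y_i$ to a function $v_*$, which solves an eigenvalue equation for $h_d$ there.

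Fix $i$ and omit it from the notation. Put $f=v/u$, and let $\phi(t)$ be the norm of $f(y+t\,\cdot)$ in $L^2$ of the unit hemisphere. By (5.3), $u^2\ge cs^{3/2}r^{5/2-2n}$ where $r<|x-y|<2r$. Since $\|v\|=1$, some $t_0\in(r,2r)$ satisfies
$$\phi(t_0)^2\le Cs^{-3/2}r^{n-5/2}\le Cs^{1/2}.$$
Also, $u^2\ge c|x-y|^{4-2n}$ for $r\le|x-y|\le\rho'$, and (5.5) bounds $\int_{B^+(y,\rho'/2)}u^2|\nabla f|^2$. Integrating along rays and using Cauchy–Schwarz, we get
$$\phi(t)\le Cs^{1/4}+C\Big(\int_0^t\tau^{n-3}d\tau\Big)^{1/2}\qquad(2r<t<\rho'/2).$$
In the limit, the spherical $L^2$ means of $v_*$ are $O(t^{(2-n)/2})=o(t^{2-n})$. After even reflection, the singularity of $v_*$ at $y$ is therefore removable. Now (5.5), with a cutoff at scale $t$, gives $\limsup\int_{B^+(y,t)}v^2\le Ct^{n-2}$. Hence $v\to v_*$ in $L^2(\Omega)$, which proves the claim.

Conversely, $\limsup\mu_j(h)\le\mu_j(h_d)$ for every $j$, because $h\to h_d$ in $L^1$ and the eigenfunctions for $h_d$ are bounded. Choose $\tau\in(\mu-2,\mu-1)$ outside the spectrum for $h_d$. The eigenvalues and spectral projections below $\tau$ then converge. The remaining parts of the two resolvents are nonnegative and have norm at most $1/\mu<\epsilon/2$. This gives (ii), (iii) and $\mu_1(h)>-1$. ∎

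*Proof of Theorem 5.1.* Start with $h_0=0$. Apply Proposition 5.4 repeatedly, with tolerances $\epsilon_j$, keeping all the eigenvalues produced earlier. We obtain parameters $h_j$, resolvents $R_j$, indices $k_j$ and patterns $\Sigma_j^\pm$. Put $a_j=q_{h_j}+2\|\cdot\|^2$, and enumerate the polynomials with rational coefficients as $v_1,v_2,\dots$.

The range of $R_j$ is dense in $H^1$. So for each $i\le j$ we can choose $f_{ij}\in L^2$ with
$$a_j[v_i-R_jf_{ij}]=a_j[v_i]-2\langle f_{ij},v_i\rangle+\langle f_{ij},R_jf_{ij}\rangle<1/j.$$
Once $h_j$ is known, we are free to make $\sum_{l>j}\epsilon_l$ arbitrarily small. Hence we can arrange that $h_j\to h$ in $L^1$, that $R_j\to R$ in norm, and that the following hold, where $a=q_h+2\|\cdot\|^2$.

1. $\|h-h_j\|_{L^1}\big(1+\|R_j\|_{L^\infty\to L^\infty}\big)^2\le1/j$.
2. $a[v_i]-2\langle f_{ij},v_i\rangle+\langle f_{ij},Rf_{ij}\rangle\le2/j$ for $i\le j$.
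3. The $k_j$-th eigenvalue of $R$ is simple. At all later stages, the normalised $k_j$-th eigenfunction satisfies $\pm u\ge c_j>0$ on $\Sigma^\pm_j$.
4. The radii from all stages, listed consecutively, satisfy $2\sigma_{i+1}\le r_i\le\sigma_i$.

*Integrability.* We have $|h|\le C(n)\sum g_i$, where $g_i=1_{B(y_i,\sigma_i)}/(|x-y_i|+r_i)$. Given $\tau>0$, let $i$ be the first index with $r_i<1/\tau$. Then $\sum_{l<i}g_l\le2\tau$, and $g_i\le\tau$ outside a ball of radius $1/\tau$. For $l>i$, the function $g_l$ is supported in a ball of radius at most $2^{i-l}/\tau$. Hence $|\{\sum g_l>3\tau\}|\le C\tau^{1-n}$, so $h\in L^{n-1,\infty}$.

*Admissibility.* Since $h\in L^1$, truncation and mollification show that the $v_i$ are dense in $V_h$. Thus $a\ge\|\cdot\|^2$ on $V_h$. Let $\mathcal H$ be the completion of $(V_h,a)$, and let $\iota:\mathcal H\to L^2$ be the natural map. For bounded $f$, property 1 shows that $a[R_jf]$ is bounded and that $a(R_jf,v_i)\to\langle f,v_i\rangle$. Hence $R_jf\rightharpoonup\iota^*f$ in $\mathcal H$, and $R=\iota\iota^*$.

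Property 2 now reads $\|v_i-\iota^*f_{ij}\|^2_{\mathcal H}\le2/j$. So $\iota^*$ has dense range and $\iota$ is injective, which means that $q_h$ is closable. Its resolvent at $-2$ is the compact operator $R$.

*Nodal count.* The $k_j$-th eigenfunctions converge in $L^2$, and hence locally uniformly in $\Omega$. By property 3, the limit has at least $k_j$ nodal domains, so $\mu_{k_j}(h)$ is Courant-sharp. Finally, $(\mu_{k_j}(h)+2)^{-1}\le\sum_{l\ge j}\epsilon_l\to0$, so $k_j\to\infty$. ∎

## Appendix A. Proof of Proposition 5.3

We prescribe nodal surfaces deep inside $\Omega$ by Runge approximation, a technique used for nodal sets by Enciso and Peralta-Salas [EP]. The boundary data are carried by thin tubes. Each tube contributes only one degree of freedom, because of a logarithmic divergence of the kind studied in [BBM].

Fix $\mu_0>0$. We use values $\mu>0$ arbitrarily close to $\mu_0$, with $\mu<\mu_0+1$. Write $Q[v]=\|\nabla v\|^2-\mu\|v\|^2$.

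**Step 1: geometry.** Take a sequence of closed horizontal $(n-1)$-discs $D_l\subset\Omega$ at distinct heights, dense among all such discs. An $H^1$ function with zero integral over every $D_l$ vanishes. By Rellich's theorem, there is therefore an $M$ such that
$$\|\nabla\phi\|^2+M\sum_{l=1}^M\Big(\int_{D_l}\phi\Big)^2\ge(2\mu_0+3)\|\phi\|^2\qquad(\phi\in H^1(\Omega)).$$
Consequently, if each functional $\ell_l$ is within $1/(2M)$ of $\int_{D_l}$ in $(H^1)^*$, then
$$Q[\phi]\ge\tfrac14\|\phi\|_{H^1}^2\quad\text{whenever }\ell_1(\phi)=\dots=\ell_M(\phi)=0.\tag{A.1}$$

Thicken each $D_l$ on one side and join it to $F$ by a thin channel. Since $n\ge3$, this gives connected open sets $U_1,\dots,U_M$ with disjoint closures in $\Omega\cup F$, such that $U_0=\Omega\setminus\bigcup\overline U_l$ is connected. We arrange that $S_l=\overline{\partial U_l\cap\Omega}$ is a smooth hypersurface which contains $D_l$ and is a vertical cylinder near $F$.

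For $0\le l\le M$, choose a closed disc $\Pi_l\subset F\cap\overline U_l$ disjoint from all the $S_j$. Put $\Pi=\bigcup\Pi_l$ and $H_\Pi=\{\phi\in H^1:\phi|_\Pi=0\}$. Fix $\mu$ outside the spectrum of the mixed problem with form domain $H_\Pi$.

**Step 2: local solutions.** Let $t_l$ be the signed distance to $S_l$, positive in $U_l$. Let $\theta_l$ equal $0$ where $t_l\le-\delta$ and $1$ where $t_l\ge\delta$, and let it be affine in $t_l$ in between. Define
$$\ell_l^u(\phi)=\int_\Omega\nabla\theta_l\cdot(\phi\nabla u-u\nabla\phi).$$

Take a smooth function $\beta_l>0$ on $S_l$, constant near $F$ and close to $1_{D_l}$ in $L^2(S_l)$. Extend it to be constant along normals. In the shell $\{|t_l|<3\delta\}$, solve $\Delta u_0=\mu u_0$ with $u_0=t_l\beta_l$ on $\{|t_l|=3\delta\}$ and the Neumann condition on $F$.

After reflection, $e=u_0-t_l\beta_l$ solves a Dirichlet problem in a thin shell with bounded right-hand side. The barrier $C(9\delta^2-t_l^2)$ gives $|e|\le C\delta^2$, and the energy identity gives $\|\nabla e\|_{L^2}\le C\delta^{3/2}$. Thus $\ell_l^{u_0}$ differs from $\phi\mapsto\int_{S_l}\beta_l\phi$ by $O(\delta^{1/2})$ in $(H^1)^*$.

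We fix $\beta_l$ and then $\delta$ so that the shells are disjoint and miss $\Pi$, and so that $u=u_0$ satisfies, for some $c>0$,
$$\pm u>0\text{ on }\{t_l=\pm\delta\},\qquad\Big\|\ell_l^u-\int_{D_l}\Big\|<\frac1{2M},\qquad\int u^2|\nabla\theta_l|^2>c.\tag{A.2}$$
Let $S=\bigcup_l\{|t_l|<2\delta\}$. By reflection and interior estimates, (A.2) holds for every solution in $S$ which satisfies the Neumann condition on $F$ and is close enough to $u_0$ in $L^2(S)$.

**Step 3: approximation from thin tubes.** Let $P\psi$ be the solution with Dirichlet data $\psi$ on $\Pi$ and the Neumann condition elsewhere. For $y$ in the interior of $\Pi$, its kernel is
$$P(x,y)=-\partial_nE(x-y)+P_1(x,y),$$
with $E$ as in Section 5. The remainder $P_1$ depends smoothly on $y$ and vanishes for $x\in\Pi$. By odd reflection, it is smooth up to the interior of $\Pi$.

We claim that $u_0$ lies in the $L^2(S)$ closure of $\{P\psi:\psi\in C_c^\infty(\operatorname{int}\Pi)\}$. Suppose that $g\in L^2(S)$ is orthogonal to this space. Let $z\in H_\Pi$ solve $Q(z,\cdot)=\langle g,\cdot\rangle$ on $H_\Pi$. Green's formula gives $\partial_\nu z=0$ in the interior of $\Pi$. By unique continuation, $z$ vanishes on each of the connected sets $U_l\setminus\overline S$. For a cutoff $\chi$ supported in the shells and equal to $1$ near $\overline S$, we get $\langle g,u_0\rangle=Q(z,\chi u_0)=0$. This proves the claim.

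We may therefore approximate $u_0$ by a finite combination of kernels $P(\cdot,y)$ whose poles have distinct first coordinates. In each disc, take a polygonal graph over the $x_1$-axis, $\gamma_l^+:[0,1]\to\operatorname{int}\Pi_l$, through the poles in that disc. Spread the point masses along it to obtain a bounded density on $[0,1]$. Write this density as $b_l^+-b_l^-$, where $b_l^\pm\ge1$ are bounded. Let $\gamma_l^-$ be a small translate of $\gamma_l^+$ in the direction $e_2$. Since $n\ge3$, it lies in $\Pi_l$, and the two curves are disjoint.

With a standard mollifier $\zeta_w$ of radius $w$ on $\mathbb R^{n-1}$, put
$$\varphi_l^\pm=\int_0^1\zeta_w(\cdot-\gamma_l^\pm(t))\,b_l^\pm(t)\,dt,\qquad\varphi=\sum_{l=0}^M(\varphi_l^+-\varphi_l^-),\qquad u=P\varphi.$$
We fix the curves and densities so that $u$ satisfies (A.2) for all small $w$. The supports of the $\varphi_l^\pm$ are $2M+2$ disjoint *tubes*. Unless stated otherwise, constants below are independent of $w$.

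**Step 4: the parameter.** Differentiating the kernel of $P$ gives
$$\partial_\nu P\psi(x)=c_n\,\mathrm{p.v.}\!\int_{\mathbb R^{n-1}}\frac{\psi(x)-\psi(y)}{|x-y|^n}\,dy-\int K_1(x,y)\psi(y)\,dy.$$
Here $c_n>0$, and $K_1$ is symmetric and $O(|x-y|^{3/2-n})$ on compact subsets of $\operatorname{int}\Pi$. Put $K=c_n|x-y|^{-n}+K_1$. Fix $\tau\in(0,1)$, smaller than the distances between the tubes, such that $K\ge\frac12c_n|x-y|^{-n}$ on the tubes when $|x-y|<\tau$.

Define
$$h=-\partial_\nu u/\varphi\ \text{ on }\{\varphi\ne0\},\qquad h=+\infty\ \text{ on the rest of }\Pi,\qquad h=0\ \text{ off }\Pi.$$
At a point $x\in\partial\{\varphi_l^\pm>0\}$ and for small $w$,
$$\mp\partial_\nu u(x)=\pm\int K(x,y)\varphi(y)\,dy\ge cw^{1-n}-C>0.$$
So $h$ is bounded below, and $1+|h|\asymp1/|\varphi|$ on $\{\varphi\ne0\}$, with constants depending on $w$. Thus $h$ is admissible. The space $V_h$ consists of the $H^1$ functions whose trace on $\Pi$ is $f\varphi$ with $f\in L^2(|\varphi|\,dx)$, and $(\mu,u)$ is an eigenpair.

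Write $v\in V_h$ as $v=\phi+P(f\varphi)$ with $\phi\in H_\Pi$. Then
$$q_h[v]-\mu\|v\|^2=Q[\phi]+\mathcal E[f],\tag{A.3}$$
where
$$\mathcal E[f]=\frac12\iint K(x,y)\varphi(x)\varphi(y)\big(f(x)-f(y)\big)^2\,dx\,dy.$$
To verify this, note first that $Q(\phi,P(f\varphi))=0$. Then insert the identity
$$(f_x\varphi_x-f_y\varphi_y)^2=\varphi_x\varphi_y(f_x-f_y)^2+(\varphi_x-\varphi_y)(f_x^2\varphi_x-f_y^2\varphi_y)$$
into the singular part of $Q[P(f\varphi)]$, restricted to $|x-y|>\epsilon$. As $\epsilon\to0$, the integral of the first term converges monotonically. That of the second converges because $\varphi$ is smooth and $f^2\varphi\in L^1$. The part involving $K_1$ is computed directly by symmetry.

**Step 5: rigidity of the tubes.** Write $f=\bar f+f'$, where $\bar f$ equals on each tube the $|\varphi|$-mean $f_l^\pm$ of $f$. Let $\|\cdot\|_\varphi$ be the norm of $L^2(|\varphi|\,dx)$. Split $\mathcal E=\mathcal E_0+\mathcal E_1$ according as $|x-y|<\tau$ or not. The form $\mathcal E_1$ is uniformly bounded on $L^2(|\varphi|\,dx)$, and $\mathcal E_0[f]=\mathcal E_0[f']$. We claim that
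$$\mathcal E_0[f]\ge c\log(1/w)\,\|f'\|_\varphi^2.\tag{A.4}$$

Consider one tube, with curve $\gamma$. For an integer $2\le J\le1/w$, define the measures
$$\pi_i=\Big(\int_{(i-1)/J}^{i/J}\zeta_w(x-\gamma(t))\,dt\Big)dx,\qquad\pi=\sum_{i=1}^J\pi_i.$$
Then $\pi\asymp|\varphi|\,dx$ on the tube. Each $\pi_i$ has mass $1/J$, and the support of $\pi_i+\pi_{i+1}$ has diameter at most $C_1/J$.

Let $m_i$ be the $\pi_i$-mean of $f$. Let $e_i$ be the integral of $(f(x)-f(y))^2$ against $(\pi_i+\pi_{i+1})^{\otimes2}$. Then $\int(f-m_j)^2d\pi_j\le Je_i$ for $j=i,i+1$, and $(m_i-m_{i+1})^2\le J^2e_i$. Summing along the tube gives
$$\int(f-m_1)^2d\pi\le CJ^3\sum_ie_i\le CJ^3\iint_{|x-y|\le C_1/J}\big(f(x)-f(y)\big)^2d\pi\,d\pi.$$
Add these inequalities over the powers of two $J\in(C_1/\tau,1/w]$. There are at least $c\log(1/w)$ of them, and
$$\sum_{J\le C_1/|x-y|}J^3\le C|x-y|^{-3}\le C|x-y|^{-n}.$$
This proves (A.4).

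**Step 6: counting.** We impose $2M+2$ linear conditions on $v\in V_h$. The first $M+2$ are
$$f_0^+=f_0^-=0,\qquad f_l^+=f_l^-=:f_l\quad(1\le l\le M).$$
Put $\theta=\sum f_l\theta_l$ and $\bar v=\phi+P(\bar f\varphi)$. Then $\phi':=\bar v-\theta u$ belongs to $H_\Pi$, and $Q(\theta_lu,\phi')=-\ell_l^u(\phi')$. The remaining $M$ conditions are $\ell_l^u(\phi')=0$. By (2.2), (A.1) and (A.2),
$$q_h[\bar v]-\mu\|\bar v\|^2=\int u^2|\nabla\theta|^2+Q[\phi']\ge c\|\bar f\|_\varphi^2+\tfrac14\|\phi'\|_{H^1}^2.$$
Together with (A.3) and (A.4), this gives
$$q_h[v]-\mu\|v\|^2\ge c\|\bar f\|_\varphi^2+\tfrac14\|\phi'\|^2_{H^1}-C\|\bar f\|_\varphi\|f'\|_\varphi+\big(c\log(1/w)-C\big)\|f'\|_\varphi^2.$$
For small $w$, the right-hand side is positive unless $v=0$. Hence at most $2M+2$ eigenvalues lie in $(-\infty,\mu]$.

Let $\Sigma^+$ consist of the surfaces $\{t_l=\delta\}$ and one point of $U_0\setminus\overline S$ where $u>0$. Let $\Sigma^-$ consist of the surfaces $\{t_l=-\delta\}$ and one point of each $U_l\setminus\overline S$, $l\ge1$, where $u<0$. Such points exist next to the tubes. The negative surfaces separate $M+1$ positive nodal domains, and the positive surfaces separate $M+1$ negative ones. This is a sign pattern of order $2M+2$. By Courant's theorem, $\mu=\mu_{2M+2}(h)$, and this eigenvalue is simple.

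Finally, replace $h$ by $\min\{h,j\}\in\mathcal B$. As $j\to\infty$, the forms increase to $q_h$, and after a fixed shift they are uniformly coercive in $H^1$. Their resolvents therefore converge in norm. The $(2M+2)$-th eigenfunctions converge in $L^2$, and hence uniformly on the pattern, near which the parameter is zero. For large $j$ we obtain a stably Courant-sharp eigenvalue arbitrarily close to $\mu$. ∎

## References

[B] J. Bourgain, *On Pleijel's nodal domain theorem*, IMRN (2015); arXiv:1308.4422.

[BBM] J. Bourgain, H. Brezis, P. Mironescu, *Another look at Sobolev spaces*, in Optimal Control and Partial Differential Equations, IOS Press, 2001.

[BH] V. Bonnaillie-Noël, B. Helffer, *Nodal and spectral minimal partitions – the state of the art in 2015*, arXiv:1506.07249.

[BM] P. Bérard, D. Meyer, *Inégalités isopérimétriques et applications*, Ann. Sci. École Norm. Sup. 15 (1982).

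[CM] D. Cioranescu, F. Murat, *Un terme étrange venu d'ailleurs*, Collège de France Seminar II, Pitman, 1982.

[D] H. Donnelly, *Counting nodal domains in Riemannian manifolds*, Ann. Global Anal. Geom. 46 (2014).

[DFV] N. De Ponti, S. Farinelli, I. Y. Violo, *Pleijel nodal domain theorem in non-smooth setting*, Trans. Amer. Math. Soc. Ser. B 11 (2024).

[EP] A. Enciso, D. Peralta-Salas, *Submanifolds that are level sets of solutions to a second-order elliptic PDE*, Adv. Math. 249 (2013).

[FH] R. L. Frank, B. Helffer, *Pleijel's theorem for a class of degenerate elliptic operators*, arXiv:2606.04951.

[FHT] R. Figari, H. Holden, A. Teta, *A law of large numbers and a central limit theorem for the Schrödinger operator with zero-range potentials*, J. Stat. Phys. 51 (1988).

[FMP] N. Fusco, F. Maggi, A. Pratelli, *Stability estimates for certain Faber–Krahn, isocapacitary and Cheeger inequalities*, Ann. Sc. Norm. Super. Pisa Cl. Sci. 8 (2009).

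[GHLS] K. Gittins, A. Hassannezhad, C. Léna, D. Sher, *Nodal counts for the Robin problem on Lipschitz domains*, arXiv:2411.11427.

[GL] K. Gittins, C. Léna, *Upper bounds for Courant-sharp Neumann and Robin eigenvalues*, arXiv:1810.09950.

[HS] A. Hassannezhad, D. Sher, *On Pleijel's nodal domain theorem for the Robin problem*, arXiv:2303.08094.

[L] C. Léna, *Pleijel's nodal domain theorem for Neumann and Robin eigenfunctions*, Ann. Inst. Fourier 69 (2019).

[LTY] H. Liu, L. Tian, X. Yang, *Sharp upper bounds and critical thresholds for the measure of the nodal sets of Robin eigenfunctions*, arXiv:2612.22342.

[N] R. Nittka, *Regularity of solutions of linear second order elliptic and parabolic boundary value problems on Lipschitz domains*, J. Differential Equations 251 (2011).

[Pl] Å. Pleijel, *Remarks on Courant's nodal line theorem*, Comm. Pure Appl. Math. 9 (1956).

[Po] I. Polterovich, *Pleijel's nodal domain theorem for free membranes*, Proc. Amer. Math. Soc. 137 (2009).

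[S] S. Steinerberger, *A geometric uncertainty principle with an application to Pleijel's estimate*, Ann. Henri Poincaré 15 (2014).

[Z] Y. Zhang, *The honeycomb conjecture for minimax spectral partitions*, arXiv:2612.25114.
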